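\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sO}{\mathcal O}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ts}{\otimes}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{RC-positivity, Pad\'e determinants and Yau's conjecture}
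\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Yang's theorems that a compact K\"ahler manifold $X$ is projective and rationally connected if it has positive holomorphic sectional curvature or, more generally, if all the bundles $\Lambda^pT_X$ are RC-positive. The published proofs depend on the Miyaoka--Mori theorem, the cone duality of Boucksom--Demailly--P\u aun--Peternell and the Graber--Harris--Starr theorem. We replace all three by one elementary computation with determinants of Taylor coefficients.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the main results of Yang \cite{Yang18}, including his solution of Yau's conjecture on positive holomorphic sectional curvature. The simplification is in the deepest step, which passes from the vanishing of holomorphic tensors to the existence of rational curves.

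Recall that a projective manifold is \emph{rationally connected} if every pair of its points lies on a rational curve. The relevant curvature condition was introduced in \cite{Yang18}.

\begin{definition}
A Hermitian holomorphic vector bundle $E$ over $X$, with Chern curvature $R^E$, is \emph{RC-positive} if for each $x\in X$ and each nonzero $e\in E_x$ there is $v\in T_xX$ with $R^E(v,\bar v,e,\bar e)>0$.
\end{definition}

We prove the following three statements, which are Theorems 1.3, 1.4 and 1.7 of \cite{Yang18}. The last one answers \cite[Problem 47]{Yau82}. For projective $X$, its rational connectedness assertion was also obtained by Heier and Wong \cite{HW}.

\begin{theorem}\label{A}
Let $E$ be an RC-positive bundle over a compact complex manifold $X$. For every vector bundle $A$ there is a positive integer $c_A$ such that
\[
H^0(X,\Sym^\ell E^*\ts A^{\ts k})=0\qquad\text{whenever } k\ge0,\ \ell\ge c_A(k+1).
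\]
If $X$ is projective, then $\sO(E^*)$ has no pseudo-effective invertible subsheaf.
\end{theorem}

\begin{theorem}\label{B}
Let $X$ be a compact K\"ahler manifold such that each $\Lambda^pT_X$, $1\le p\le\dim X$, carries some RC-positive metric. Then $X$ is projective and rationally connected.
\end{theorem}

\begin{theorem}\label{C}
Suppose that the holomorphic sectional curvature of a compact K\"ahler manifold $(X,\omega)$ is positive. Then the induced metric on $\Lambda^pT_X$ is RC-positive and $H^{p,0}_{\bar\p}(X)=0$ for $1\le p\le\dim X$, and $X$ is projective and rationally connected.
\end{theorem}

In both cases rational connectedness comes from the next statement. A \emph{foliation} is a saturated subsheaf of $T_X$ closed under the Lie bracket. The maximal rationally connected (MRC) fibration is recalled in Theorem \ref{MRC}.

\begin{theorem}\label{D}
Let $\sF$ be a foliation on a projective manifold $X$ which is not tangent to the fibers of the MRC fibration. Then there is an ample line bundle $A$ such that
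\[
\Hom(\sF^{\ts a},A^{\ts d})\ne0
\]
for pairs of positive integers $(a,d)$ with $a/d$ arbitrarily large. In particular, this holds for $\sF=T_X$ if $X$ is not rationally connected.
\end{theorem}

Yau's conjecture needs only the case $\sF=T_X$. That case is a criterion of Campana, Demailly and Peternell \cite[1.1]{CDP}, and the foliated version is close to results in \cite{BM,CP}. Our contribution is the proof. Take a nonconstant rational function $w$ on the base of the MRC fibration. Its Taylor coefficients $w_1,\dots,w_{k-1}$ along germs of curves, together with the determinants of a Pad\'e approximation problem, generate a graded algebra. We wedge together a basis of one graded piece. The leading term of this wedge is a covariant tensor, and the ratio of its degree to its pole order is at least a constant times $\log k$.

\begin{remark}
The proof in \cite{Yang18}, and the shorter proof of Yau's conjecture in \cite{Yang20}, end with the criterion of \cite{CDP}. That criterion rests on the cone duality of \cite{BDPP}, the theorem of Miyaoka and Mori \cite{MM}, and the theorem of Graber, Harris and Starr \cite{GHS}. We invoke none of these, nor any vanishing theorem of Andreotti--Grauert or Nadel type.

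Beyond basic textbook material, our proof of Theorem \ref{C} quotes only Kodaira's projectivity criterion and the existence of the MRC fibration. The earlier proofs use both of these as well. For Theorem \ref{B} we also quote standard properties of free rational curves and of slopes of sheaves, including the tensor product theorem. They are stated in Section \ref{rc}.
\end{remark}

\begin{remark}
The closest work in method is that of Guo and Xie \cite{GX}, who prove the Miyaoka--Mori theorem by means of jets. We take two ideas from them. One is that the harmonic sum in the jet calculus of Green--Griffiths and Demailly \cite{GG,Dem} can replace the Frobenius morphism. The other is that a polynomial curve of small degree which satisfies the equations of $X$ to high order lies in $X$. Their argument starts from a $K_X$-negative curve, and uses \cite{BDPP} to reach the uniruledness criterion.

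There are also recent analytic constructions of rational curves. Du, Guo and Xie \cite{DGX} recover the rational connectedness of Fano manifolds, and Li, Sun, Wang and Zhou \cite{LSWZ} recover the uniruledness criterion. Inserting \cite{GX} or \cite{LSWZ} into the argument of \cite{CDP} still leaves the appeal to \cite{GHS}. We avoid it by working on $X$ itself, so that no curve has to be lifted from the base.
\end{remark}

Organization. Section \ref{pre} collects the background. Theorem \ref{A} is proved in Section \ref{van}, Theorem \ref{D} in Section \ref{jets}, and Theorem \ref{B} in Section \ref{rc}. Section \ref{hsc} proves Theorem \ref{C} and does not depend on Section \ref{rc}.

\section{Background materials}\label{pre}

Manifolds are connected, and $n=\dim X\geq1$. A \emph{very general} point is one outside a suitable countable union of proper analytic subsets. Such points are dense.

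If $e$ is a local holomorphic section of a Hermitian bundle $E$ with $e(x)\neq0$, and $v\in T_xX$, then at $x$
\begin{equation}\label{log}
\p_v\p_{\bar v}\log|e|^2\ \ge\ -\frac{R^E(v,\bar v,e,\bar e)}{|e|^2},
\end{equation}
with equality if $\nabla e(x)=0$. Every vector of $E_x$ extends to a local holomorphic section with $\nabla e(x)=0$. The eigenvalues of $R(v,\bar v)$ on $E^{\ts k}$ and on $\Lambda^kE$ are sums of $k$ of its eigenvalues on $E$. The holomorphic sectional curvature of a K\"ahler metric is the function $R(v,\bar v,v,\bar v)$ on unit tangent vectors.

A line bundle on a projective manifold is \emph{pseudo-effective} if its numerical class lies in the closed cone spanned by effective divisors. Its product with an ample line bundle is then big, so a positive power of this product has a nonzero section.

\begin{theorem}[Kodaira \cite{Kod}]\label{Kod}
A compact K\"ahler manifold with $H^0(X,\Omega_X^2)=0$ is projective.
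\end{theorem}

\begin{theorem}[{\cite{Cam,KMM}; see \cite[IV.3.10, IV.5]{Kol}}]\label{MRC}
Let $X$ be a projective manifold. There are a dense Zariski open set $X^0\subset X$ and a smooth proper surjective morphism $\pi:X^0\to Z$ with rationally connected fibers, such that every rational curve of $X$ which meets a very general fiber is contained in that fiber.
\end{theorem}

This is the MRC fibration. After shrinking $Z$ we take it to be smooth and affine. If $X$ is not rationally connected, then $\dim Z>0$. The theorem does not assert that $X$ contains any rational curve, since $\pi$ may be the identity.

\section{A vanishing theorem for RC-positive bundles}\label{van}

In this section we prove Theorem \ref{A}. The argument is the maximum principle of \cite[Proposition 4.2]{Yang18} (see also \cite{Yang20,Li}), applied on the unit sphere bundle of $E$.

Let $X$ be a compact Hermitian manifold, and let $E$ and $A$ be Hermitian holomorphic bundles. Put
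\[
\kappa(E)=\min_{|e|=1}\ \max_{|v|=1}R^E(v,\bar v,e,\bar e).
\]
By compactness, $E$ is RC-positive exactly when $\kappa(E)>0$. Choose $B_A\ge0$ such that $R^A(v,\bar v,b,\bar b)\le B_A$ for all unit vectors $v$ and $b$.

\begin{proposition}\label{max}
If $H^0(X,\Sym^\ell E^*\ts A^{\ts k})\ne0$, then $\ell\,\kappa(E)\le kB_A$.
\end{proposition}

\begin{proof}
A nonzero section is a holomorphic map $s:E\to A^{\ts k}$ over $X$, homogeneous of degree $\ell$ on the fibers. Let the unit vector $e\in E_x$ maximize $|s(e)|$ on the unit sphere bundle. Choose a unit vector $v$ with $R^E(v,\bar v,e,\bar e)\ge\kappa(E)$, and extend $e$ holomorphically with $\nabla e(x)=0$. The function $\log|s(e)|^2-\ell\log|e|^2$ has a local maximum at $x$. By \eqref{log},
\[
0\ \ge\ \p_v\p_{\bar v}\bigl(\log|s(e)|^2-\ell\log|e|^2\bigr)\ \ge\ -kB_A+\ell\,\kappa(E).\qedhere
\]
\end{proof}

\begin{proof}[The proof of Theorem \ref{A}]
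Any integer $c_A>B_A/\kappa(E)$ gives the first assertion. Now let $X$ be projective, let $A$ be an ample line bundle, and suppose that $L\subset\sO(E^*)$ is invertible and pseudo-effective. For some $k\ge1$ the bundle $(L^{\ts c_A}\ts A)^{\ts k}$ has a nonzero section. Hence so does $\Sym^{c_Ak}E^*\ts A^{\ts k}$, which contradicts Proposition \ref{max}.
\end{proof}

\section{Pad\'e determinants and rational curves}\label{jets}

In this section we prove Theorem \ref{D}. A reader interested only in Yau's conjecture may take $\sF=T_X$ throughout.

By hypothesis, some regular function on $Z$ pulls back to a rational function $w$ on $X$ with $dw|_\sF\ne0$. By Theorem \ref{MRC}, a very general point $x$ has the following property:
\begin{equation}\label{chain}
\text{$w$ is regular and constant on every chain of rational curves through $x$.}
\end{equation}
Choose a very ample line bundle $A$ and an embedding $[s_0:\dots:s_N]:X\to\P^N$ by sections of $A$, with $w=s_1/s_0$. Fix an integer $\delta\geq1$ such that
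\begin{enumerate}
\item[(i)] $X$ is cut out by forms of degree at most $\delta$;
\item[(ii)] at each point where $w$ is regular, $w=g/b$ for forms $g,b$ of the same degree at most $\delta$, with $b$ nonzero at that point.
\end{enumerate}
This is possible because finitely many fractions suffice in (ii). Let $U$ be the open set on which $\sF$ is a subbundle of $T_X$ and at least one of $w$, $1/w$ is regular. Its complement has codimension at least two. Let $U_0\subset U$ be the dense open set where $s_0s_1\neq0$ and $dw|_\sF\ne0$.

Finally, fix a positive integer $c$ and put
\[
k=2\delta c .
\]
We let $c$ tend to infinity only at the end of the proof.

\subsection{Jet differentials}
We recall the construction of \cite{GG}. For $x\in U$, let $J_x$ be the space of germs $\gamma:(\C,0)\to(X,x)$ tangent to $\sF$, taken modulo $t^k$. For a function $g$ holomorphic near $x$, write
\[
g(t)=g(\gamma(t))\equiv g(x)+g_1t+\dots+g_{k-1}t^{k-1}\pmod{t^k}.
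\]
Let $z^1,\dots,z^r$ be the coordinates along the leaves in a Frobenius chart. The coefficients $z^i_j$, $1\le j<k$, identify $J_x$ with $\C^{r(k-1)}$. We give $z^i_j$ \emph{weight} $j$ and \emph{degree} $1$. Then $g_j$ is a polynomial of weight $j$, with coefficients holomorphic in $x$, of the form
\begin{equation}\label{rule}
g_j=\sum_i\frac{\p g}{\p z^i}(x)\,z^i_j+(\text{terms of degree}\ge2).
\end{equation}
Hence the polynomials of weight $m$ on the spaces $J_x$ form a holomorphic vector bundle $E_m$ over $U$. An element of $\Lambda^hE_m\subset E_m^{\ts h}$ is a polynomial in $h$ jets. Its \emph{order} is the least degree of a monomial occurring in it. By \eqref{rule}, the order does not depend on the chart.

\begin{lemma}\label{lead}
Suppose that a nonzero section of $\Lambda^hE_m\ts A^{\ts d}$ over $U$ has order at least $a_0$ at very general points. Then $\Hom(\sF^{\ts a},A^{\ts d})\ne0$ for some $a\ge a_0$.
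\end{lemma}

\begin{proof}
Let $a$ be the minimum of the order over $U$. It is attained on an open set, so $a\ge a_0$. By \eqref{rule}, the terms of degree $a$ define a nonzero section of $\Sym^a\bigl((\sF^*)^{\oplus h(k-1)}\bigr)\ts A^{\ts d}$ over $U$. This bundle embeds in a direct sum of copies of $(\sF^*)^{\ts a}\ts A^{\ts d}$. A nonzero component is a homomorphism $\sF^{\ts a}\to A^{\ts d}$ over $U$, and it extends to $X$ by Hartogs' theorem.
\end{proof}

\subsection{Pad\'e determinants}
Put $f=(1,s_1/s_0,\dots,s_N/s_0)$. For $x\in U_0$ and $\gamma\in J_x$, consider the linear map
\[
\beta_\gamma:\C[t]/(t^k)\longrightarrow\C^{(N+1)(k-c)}
\]
which sends $q$ to the coefficients of $t^c,\dots,t^{k-1}$ in $q(t)f(t)$. The target has dimension at least $k$. As in Kronecker's rationality test, a nonzero element of the kernel is a common denominator for a rational approximation to $f(t)$ of degree less than $c$. Let $P_1,P_2,\dots$ be the $k\times k$ minors of $\beta_\gamma$ that do not vanish identically.

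\begin{lemma}\label{poles}
Each $P_i$ is homogeneous of weight greater than $c^2/2$. The $A^{\ts k}$-valued jet differentials $s_0^kP_i$ and $s_0^kw_j$ extend holomorphically to $U$.
\end{lemma}

\begin{proof}
The entry of $\beta_\gamma$ in the column of $t^b$ and a row of $t^a$ has weight $a-b$, and is zero if $a<b$. So each minor is homogeneous. Since $a\ge c$, the columns with $b<c$ contribute weight at least $c+(c-1)+\dots+1$.

Trivialize $A$ locally, so that $f(t)=(s_0(t),\dots,s_N(t))/s_0(t)$. Multiplication by $1/s_0(t)$ on $\C[t]/(t^k)$ has determinant $s_0(x)^{-k}$, so $s_0^kP_i$ is holomorphic. Finally, the coefficient of $t^j$ in $s_1(t)/s_0(t)$ has denominator $s_0(x)^{j+1}$, and $j+1\le k$.
\end{proof}

Call $w_j$ \emph{low} if $1\le j<k/2$, and \emph{high} if $k/2\le j<k$. For $x\in U_0$, let
\[
M=\C[P_1,P_2,\dots,w_1,\dots,w_{k-1}]\subset\C[J_x],
\]
graded by weight. Let $I$ be the ideal of $M$ generated by the $P_i$, and let $\fa$ be the ideal of $M$ generated by the low $w_j$. The next lemma is the only place where \eqref{chain} is used.

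\begin{lemma}\label{key}
If $x\in U_0$ satisfies \eqref{chain}, then $\fa^\nu\subset I$ for some $\nu\geq1$.
\end{lemma}

\begin{proof}
The algebra $M$ is the coordinate ring of the closure $Y$ of the image of $J_x$ under $\gamma\mapsto(P_i(\gamma),w_j(\gamma))$. Let $y\in Y$ be a point where all $P_i$ vanish. By the Nullstellensatz, it suffices to show that the low $w_j$ vanish at $y$. By curve selection, there is a jet $\gamma$ with coordinates in $\C((\eps))$ whose image has coordinates in $\C[[\eps]]$ and equals $y$ at $\eps=0$.

\smallskip
\emph{Step 1: an approximate denominator.} All maximal minors of $\beta_\gamma$ lie in $\eps\C[[\eps]]$. Diagonalize $\beta_\gamma$ by row and column operations invertible over $\C[[\eps]]$. The product of the diagonal entries lies in $\eps\C[[\eps]]$, hence so does one of them. This gives $q\in\C[[\eps]][t]/(t^k)$, nonzero modulo $\eps$, such that $\beta_\gamma(q)$ has entries in $\eps\C[[\eps]]$. Write
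\[
q(t)f(t)\equiv\Phi(t)=\sum_{j<k}\Phi_jt^j\pmod{t^k},\qquad \Phi_j=\eps^{o_j}\bigl(\varphi_j+O(\eps)\bigr),
\]
where $\varphi_j\in\C^{N+1}\setminus\{0\}$, and $o_j=+\infty$ if $\Phi_j=0$. Then $o_j>0$ for all $j\ge c$. Since the first component of $\Phi$ is $q$, we have $o_j\le0$ for some $j<c$.

\smallskip
\emph{Step 2: a chain of rational curves.} For rational $\rho\ge0$, put $o(\rho)=\min_j(o_j+\rho j)$ and
\[
\varphi^\rho(t)=\Bigl(\eps^{-o(\rho)}\Phi(\eps^\rho t)\Bigr)\Big|_{\eps=0}=\sum_{o_j+\rho j=o(\rho)}\varphi_jt^j .
\]
By Step 1, this nonzero polynomial has degree less than $c$. Let $Q$ be one of the equations of $X$ in (i). Then $Q(\Phi)\equiv0$, and therefore $Q(\varphi^\rho)\equiv0$, modulo $t^k$. As $Q(\varphi^\rho)$ has degree less than $\delta c<k$, it is zero. Thus $\varphi^\rho$ defines a morphism $\P^1\to X$, possibly constant. Its values at $0$ and $\infty$ are given by the lowest and the highest coefficient of $\varphi^\rho$.

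Let $\rho_1>\dots>\rho_e=0$ consist of $0$ and the positive $\rho$ for which the minimum $o(\rho)$ is attained more than once. The highest index in $\varphi^{\rho_i}$ equals the lowest index in $\varphi^{\rho_{i+1}}$, because both are the unique minimizing index for $\rho_{i+1}<\rho<\rho_i$. So consecutive curves meet. The lowest index in $\varphi^{\rho_1}$ is the least $j$ with $\Phi_j\ne0$. For this $j$, the vector $\Phi_j$ is a multiple of $f(x)$, so the first curve passes through $x$. By \eqref{chain}, $w$ is regular and equal to $w(x)$ along the last curve $\varphi^0$.

\smallskip
\emph{Step 3: the Taylor coefficients of $w$.} By (ii) we can write $w=g/b$ with $b(\varphi^0)\neq0$, and then $g(\varphi^0)=w(x)\,b(\varphi^0)$. We have $w(t)\,b(\Phi)\equiv g(\Phi)$ modulo $t^k$. Replace $\Phi$ by $\eps^{-o(0)}\Phi$ in this congruence and set $\eps=0$. The result is
\[
\Bigl(\sum_{j=1}^{k-1}w_j(y)\,t^j\Bigr)\,b(\varphi^0(t))\equiv0\pmod{t^k}.
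\]
The nonzero polynomial $b(\varphi^0)$ has degree less than $\delta c=k/2$. Hence $w_j(y)=0$ for $j<k/2$.
\end{proof}

\subsection{The proof of Theorem \ref{D}}
By a \emph{product} we mean a formal monomial in the $P_i$ and $w_j$. A product of weight $m$ defines a section of $E_m$ over $U_0$. We work at very general points $x\in U_0$, chosen so that \eqref{chain} holds and every set of products of equal weight has its generic rank at $x$. The same sets of products are then linearly independent at all these points. In particular, the dimension $h(m)$ of the weight $m$ part $M_m$ does not depend on $x$, and one exponent $\nu$ in Lemma \ref{key} serves for all of them. Put $h(m)=0$ for $m<0$.

\smallskip
\emph{Step 1: a wedge with few poles.} Say that a product has \emph{type} $(u,v)$ if it has $u$ factors $P_i$ and $v$ low factors $w_j$. The ideal $M^{u,v}=I^u\fa^v+I^{u+1}$ is spanned by the products of type at least $(u,v)$ in lexicographic order. By Lemma \ref{key}, these ideals form a chain
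\[
M=M^{0,0}\supset M^{0,1}\supset\dots\supset M^{0,\nu}=M^{1,0}\supset\dots\supset M^{1,\nu}=M^{2,0}\supset\cdots,
\]
which reaches zero in each weight. Fix $m\geq1$. For every $u$ and every $v<\nu$, choose products of type $(u,v)$ forming a basis of the weight $m$ part of $M^{u,v}/M^{u,v+1}$. Together they form a basis $e_1,\dots,e_{h(m)}$ of $M_m$. The same choice works at every very general point. Put
\[
\sigma=e_1\wedge\dots\wedge e_{h(m)},\qquad d(m)=h(m)\bigl(\lceil 8\delta^2m/k\rceil+k\nu\bigr).
\]
We claim that $s_0^{d(m)}\sigma$ extends to a holomorphic section of $\Lambda^{h(m)}E_m\ts A^{\ts d(m)}$ over $U$.

For high $w_j$, put $\tilde w_j=-w^2\,(1/w)_j$. Expanding $1/w(t)$ as a geometric series shows that $\tilde w_j-w_j$ is a combination of monomials of weight $j$ with at least two factors $w_i$. Since $j<k$, each of them has a low factor. So $\tilde w_j\equiv w_j$ modulo $\fa$. Replacing every high $w_j$ by $\tilde w_j$ therefore changes a product of type $(u,v)$ by an element of $M^{u,v+1}$. This changes our basis by a unipotent matrix, and so \emph{leaves $\sigma$ unchanged}. The equality holds at very general points, hence on $U_0$ by continuity.

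Near a point of $U$ where $w$ is regular, $w_j$ is holomorphic, and we use the original expression for $\sigma$. Near a point where $1/w$ is regular, $s_0^2\tilde w_j=-s_1^2(1/w)_j$ is holomorphic, and we use the new one. In both cases Lemma \ref{poles} gives the following count for each basis element.
\begin{itemize}
\item A factor $P_i$ is made holomorphic by $s_0^k$. This is at most $2k/c^2=8\delta^2/k$ powers of $s_0$ per unit of weight.
\item A high factor is made holomorphic by $s_0^2$. This is at most $4/k\le8\delta^2/k$ powers per unit of weight.
\item There are fewer than $\nu$ low factors, and each is made holomorphic by $s_0^k$.
\end{itemize}
Adding these contributions proves the claim.

\smallskip
\emph{Step 2: the wedge has high order.} We count lowest monomials, as in the theory of Okounkov bodies \cite{Ok}. At a very general point $x$, choose the chart with $z^1=w$, so that the $w_j$ are among the variables $z^i_j$. Order the monomials in these variables first by degree and then lexicographically. Let $\Gamma_m$ be the set of lowest monomials of nonzero elements of $M_m$.

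By Gaussian elimination, $M_m$ has a basis whose lowest monomials are the distinct elements of $\Gamma_m$. So $|\Gamma_m|=h(m)$. As $\sigma(x)$ is proportional to the wedge of this basis, its order is at least the sum of the degrees of the elements of $\Gamma_m$. Since $w_j\in M$, we have $(w_j)^i\,\Gamma_{m-ij}\subset\Gamma_m$. Thus at least $h(m-ij)$ elements of $\Gamma_m$ are divisible by $(w_j)^i$. Summing over $i$ and $j$, we find that the order of $\sigma(x)$ is at least
\[
a(m)=\sum_{j=1}^{k-1}\ \sum_{i\ge1}h(m-ij).
\]

\smallskip
\emph{Step 3: comparison.} By the Hilbert--Serre theorem, $h(m)$ is a quasi-polynomial for large $m$. It is positive and nondecreasing for $m\ge0$, because multiplication by $w_1$ is injective. So its leading term is the same on all residue classes. Also $h(m)\le\rank E_m\le(m+1)^{n(k-1)}$. Hence $h(m)\sim\theta m^{D-1}$ for some $\theta>0$ and some integer $D$ with $1\le D\le nk$. Comparison with an integral gives
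\[
\sum_{i\ge1}h(m-ij)\sim\frac{m\,h(m)}{jD}\qquad(m\to\infty).
\]
Therefore
\[
\lim_{m\to\infty}\frac{a(m)}{d(m)}=\frac{k}{8\delta^2D}\sum_{j=1}^{k-1}\frac1j\ \ge\ \frac{\log k}{8n\delta^2}.
\]
By Steps 1 and 2 and Lemma \ref{lead}, $\Hom(\sF^{\ts a},A^{\ts d(m)})\ne0$ for some $a\ge a(m)$. Since $A$ and $\delta$ do not depend on $k$, and $k=2\delta c$ is arbitrarily large, Theorem \ref{D} follows. \qed

\section{From RC-positivity to rational connectedness}\label{rc}

In this section we prove Theorem \ref{B}. The metrics on the bundles $\Lambda^pT_X$ are unrelated, and they give no direct bound for $T_X^{\ts a}$. We therefore apply Theorem \ref{D} to the positive part of $T_X$. The argument that this part is a foliation is due to Miyaoka \cite{Miy}; see also \cite{CP}.

Following \cite{GKP}, call $\alpha\in N_1(X)_\R$ \emph{movable} if it is nonnegative on all effective divisors. We do not need to represent such a class by moving curves. For a nonzero torsion-free sheaf $\sE$, put $\mu_\alpha(\sE)=c_1(\sE)\cdot\alpha/\rank\sE$. Let $\mu^{\max}_\alpha(\sE)$ be the supremum of the slopes of its nonzero subsheaves. Let $\mu^{\min}_\alpha(\sE)=-\mu_\alpha^{\max}(\sE^*)$ be the infimum of the slopes of its nonzero torsion-free quotients. By \cite[Section 2 and Theorem 4.2]{GKP}, these numbers are finite, Harder--Narasimhan filtrations exist, and
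\[
\mu_\alpha^{\max}\bigl((\sE\ts\sE')^{**}\bigr)=\mu_\alpha^{\max}(\sE)+\mu_\alpha^{\max}(\sE').
\]
Considering the slope of the image of a homomorphism, we get for torsion-free $\sG$
\begin{equation}\label{slope}
\Hom(\sE^{\ts a},\sG)\ne0\quad\Longrightarrow\quad a\,\mu_\alpha^{\min}(\sE)\le\mu_\alpha^{\max}(\sG).
\end{equation}

We also use two facts from \cite[II.3, IV.3]{Kol}. First, a rationally connected manifold of positive dimension contains a rational curve on which its tangent bundle is ample. Second, if a rational curve in $X$ is \emph{free}, meaning that $T_X$ is nef on it, then its deformations cover a dense subset of $X$, and a general one avoids any given subvariety of codimension at least two.

\begin{proof}[The proof of Theorem \ref{B}]
Proposition \ref{max} with $E=\Lambda^2T_X$, $\ell=1$ and $k=0$ gives $H^0(X,\Omega_X^2)=0$; for $n=1$ this is trivial. So $X$ is projective by Theorem \ref{Kod}.

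Suppose that $p=\dim Z>0$. Let $\sV\subset T_X$ be the saturated subsheaf equal to $\ker d\pi$ on $X^0$, and let $\sQ=T_X/\sV$. Then $(\det\sQ)^*$ is an invertible subsheaf of $\Omega_X^p$. By Theorem \ref{A} it is not pseudo-effective. Separating its class from the pseudo-effective cone by a hyperplane, we obtain a movable class $\alpha$ with $\mu_\alpha(\sQ)>0$.

If $\sV\ne0$, we can also arrange that $\mu_\alpha^{\min}(\sV)>0$. Indeed, take a rational curve $C$ in a fiber of $\pi$ on which $\sV$ is ample. Since $\sQ$ is trivial on $C$, the curve is free in $X$, its class is movable, and $c_1(\sQ)\cdot C=0$. A nonzero torsion-free quotient of $\sV$ is locally free along a general deformation of $C$, on which $\sV$ is still ample. So it has degree at least $1$ on $C$. For $\lambda>0$ it follows that
\[
\mu^{\min}_{\alpha+\lambda[C]}(\sV)\ge\mu_\alpha^{\min}(\sV)+\lambda/n,\qquad \mu_{\alpha+\lambda[C]}(\sQ)=\mu_\alpha(\sQ).
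\]
We replace $\alpha$ by $\alpha+\lambda[C]$ with $\lambda$ large.

Now $\mu_\alpha(T_X)>0$. Let $\sF$ be the largest term of the Harder--Narasimhan filtration of $T_X$ with $\mu_\alpha^{\min}(\sF)>0$. Then $T_X/\sF$ is torsion-free and has no subsheaf of positive slope. By \eqref{slope}, the projection $\sV\to T_X/\sF$ vanishes. So does the $\sO_X$-linear map $\sF\ts\sF\to T_X/\sF$ induced by the Lie bracket. Thus $\sF$ is a foliation containing $\sV$, and $\sF\ne\sV$ because $\mu_\alpha(\sQ)>0$.

Hence Theorem \ref{D} applies to $\sF$. But by \eqref{slope}, $\Hom(\sF^{\ts a},A^{\ts d})\ne0$ forces $a/d\le (A\cdot\alpha)/\mu_\alpha^{\min}(\sF)$. This contradiction shows that $Z$ is a point, so $X$ is rationally connected.
\end{proof}

\section{Yau's conjecture on positive holomorphic sectional curvature}\label{hsc}

In this section we deduce Theorem \ref{C} from Proposition \ref{max} and the case $\sF=T_X$ of Theorem \ref{D}. The inequality \eqref{levi} below is \cite[Lemma 6.1]{Yang18}, which we reprove by computing one Levi form.

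\begin{proof}[The proof of Theorem \ref{C}]
Let $H_0>0$ be the minimum of the holomorphic sectional curvature on $X$. Fix $x\in X$. Let $H\ge H_0$ be the minimum at $x$, attained at a unit vector $v$. The function
\[
\xi\longmapsto R(\xi,\bar\xi,\xi,\bar\xi)-H|\xi|^4
\]
on $T_xX$ is nonnegative and vanishes at $v$. Its Levi form at $v$ is therefore nonnegative. By the K\"ahler symmetries, this says that
\begin{equation}\label{levi}
4R(v,\bar v,e,\bar e)\ \ge\ 2H\bigl(|e|^2+|\langle e,v\rangle|^2\bigr)\qquad\text{for all } e\in T_xX .
\end{equation}
So all eigenvalues of $R(v,\bar v)$ on $T_xX$ are at least $H_0/2$. As $x$ is arbitrary,
\[
\kappa(\Lambda^pT_X)\ge pH_0/2,\qquad \kappa(T_X^{\ts a})\ge aH_0/2 .
\]
The first inequality shows that $\Lambda^pT_X$ is RC-positive for $1\le p\le n$. Proposition \ref{max} with $\ell=1$ and $k=0$ then gives $H^{p,0}_{\bar\p}(X)=0$. By Theorem \ref{Kod}, $X$ is projective.

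Let $A$ be any ample line bundle, and suppose that $\Hom(T_X^{\ts a},A^{\ts d})\ne0$ with $a,d\ge1$. Proposition \ref{max} with $E=T_X^{\ts a}$, $\ell=1$ and $k=d$ gives $a/d\le2B_A/H_0$. By Theorem \ref{D}, $X$ is rationally connected.
\end{proof}

\end{document}
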